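\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\ga}{\gamma}
\newcommand{\hD}{\widehat\gamma_D}
\newcommand{\hN}{\widehat\gamma_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
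\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Self-Adjoint Extensions on Quasi-Convex Domains]
{A Short Proof of the Description of All Self-Adjoint Extensions of the
Laplacian on Quasi-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gesztesy and Mitrea
that describes all self-adjoint extensions of the Laplacian on a quasi-convex
domain by boundary conditions. We also derive the accompanying Krein-type
resolvent formula.

The theorem rests on a trace theorem and a regularity theorem, and we prove both
from textbook material. The first is obtained by solving one equation with
constant coefficients in $\bbR^n$, the second from an energy estimate and the
maximum principle. Neither layer potentials nor the Neumann problem are needed.
\end{abstract}

\maketitle

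{\scriptsize{\tableofcontents}}
\normalsize

\section{Introduction}\label{s1}

The question of which boundary conditions make the Laplacian on a bounded open
set $\Om\subset\bbR^n$ self-adjoint in $L^2(\Om)$ has its roots in the extension
theory of von Neumann and Krein. For smooth $\Om$, the work of Vi\v sik
\cite{Vi63}, Birman \cite{Bi56}, and Grubb \cite{Gr68} led to a complete answer:
the extensions correspond to the self-adjoint operators from a closed subspace of
$H^{-1/2}(\dOm)$ to its dual. Gesztesy and Mitrea \cite{GM11} carried this
description over to \emph{quasi-convex} domains (Definition \ref{d3.1} below),
among which are the bounded convex domains and the bounded $C^{1,r}$ domains with
$r>1/2$. In their theorem, $H^{1/2}(\dOm)$ gives way to
\begin{equation}\label{1.1}
N:=N^{1/2}(\dOm)=\big\{g\in L^2(\dOm)\,\big|\,g\nu\in H^{1/2}(\dOm)^n\big\},
\qquad \|g\|_N:=\|g\nu\|_{H^{1/2}(\dOm)^n},
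\end{equation}
where $\nu$ is the outward unit normal. Our aim is a short proof of that theorem.

Let $-\Delta_{min}$, $-\Delta_{max}$, and $-\Delta_{D,\Om}$ be the realizations of
$-\Delta$ in $L^2(\Om)$ with the respective domains
\[
H^2_0(\Om),\qquad \{u\in L^2(\Om)\,|\,\Delta u\in L^2(\Om)\},\qquad
\{u\in H^1_0(\Om)\,|\,\Delta u\in L^2(\Om)\}.
\]
Write $\ga_D$ for the Dirichlet trace on $H^1(\Om)$, and
$\ga_N=\nu\cdot\ga_D\nabla$ for the Neumann trace on $H^2(\Om)$. The roughness of
$\dOm$ creates two obstacles.

$\bullet$ One has to identify the Neumann traces, that is, to show that
\begin{equation}\label{1.2}
\ga_N:H^2(\Om)\cap H^1_0(\Om)\to N\ \text{ is bounded and onto, with kernel }
H^2_0(\Om).
\end{equation}
In \cite{GM11} this is deduced from the trace theorem of Maz'ya, Mitrea, and
Shaposhnikova \cite{MMS10}; for $n=2,3$ see also \cite{GK00}, \cite{BG01}.

$\bullet$ One has to establish the regularity property
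\begin{equation}\label{1.3}
\dom(-\Delta_{D,\Om})=H^2(\Om)\cap H^1_0(\Om).
\end{equation}
In \cite{GM11} this is assembled from results on $C^{1,r}$ domains \cite{GMZ07},
the theory of Sobolev multipliers \cite{MS85}, \cite{MS05}, and a regularity
theorem for differential forms \cite{MTV05}.

Given these two facts, the boundary operators of the theorem can be written down at
once. For $u\in\dom(-\Delta_{max})$, the extended Dirichlet trace $\hD u\in N^*$
is defined, as in \cite[Theorem 6.4]{GM11}, by
\begin{equation}\label{1.4}
\langle\ga_Nw,\hD u\rangle=(\Delta w,u)-(w,\Delta u),
\quad w\in H^2(\Om)\cap H^1_0(\Om).
\end{equation}
For $z\in\bbR\backslash\sigma(-\Delta_{D,\Om})$, the regularized Neumann trace is
\begin{equation}\label{1.5}
\tau^N_zu:=\ga_N(-\Delta_{D,\Om}-z)^{-1}(-\Delta-z)u\in N.
\end{equation}
This is the operator $\hN+M(z)\hD$ of \cite{GM11}, where $M(\cdot)$ is the
Dirichlet-to-Neumann map; see Remark \ref{r4.2}. We can now state
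\cite[Theorem 1.1]{GM11}. The conventions on dual spaces are listed at the end of
this section.

\begin{theorem}\label{t1.1}
Let $\Om$ be quasi-convex and $z\in\bbR\backslash\sigma(-\Delta_{D,\Om})$. Given a
closed subspace $X$ of $N^*$ and a self-adjoint operator
$L:\dom(L)\subseteq X\to X^*$, let $-\Delta^D_{X,L,z}$ be the restriction of
$-\Delta_{max}-z$ to
\begin{equation}\label{1.6}
\big\{u\in\dom(-\Delta_{max})\,\big|\,\hD u\in\dom(L),\
\tau^N_zu\big|_X=L\hD u\big\}.
\end{equation}
Then $-\Delta^D_{X,L,z}$ is self-adjoint in $L^2(\Om)$, and
\begin{equation}\label{1.7}
-\Delta_{min}-z\subsetneqq-\Delta^D_{X,L,z}\subsetneqq-\Delta_{max}-z.
\end{equation}
Conversely, every self-adjoint operator $\wti S$ with
$-\Delta_{min}-z\subseteq\wti S\subseteq-\Delta_{max}-z$ equals
$-\Delta^D_{X,L,z}$ for exactly one such pair $X,L$. For this pair,
\begin{equation}\label{1.8}
\dom(L)=\hD\big(\dom\big(\wti S\big)\big),\qquad
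X=\ol{\dom(L)}\ \text{ $($closure in $N^*)$}.
\end{equation}
\end{theorem}

The resolvent formula of \cite[Theorem 1.2]{GM11} follows with little extra work.

\begin{theorem}\label{t1.2}
Let $\Om$ be quasi-convex, $z_0\in\bbR\backslash\sigma(-\Delta_{D,\Om})$, and let
$L_1,L_2\in\cB(N^*,N)$ be self-adjoint. Put $S_j:=-\Delta^D_{N^*,L_j,z_0}$ and
$R_j(z):=(S_j-z)^{-1}$. Then, for $z\notin\sigma(S_1)\cup\sigma(S_2)$,
\begin{equation}\label{1.9}
R_2(z)=R_1(z)+\big[\hD R_1(\ol z)\big]^*\cM(z)\,\hD R_1(z),
\end{equation}
where $\cM(z)\in\cB(N^*,N)$ is analytic in $z$, $\cM(z)^*=\cM(\ol z)$, and
$\Im\cM(z)\geq0$ for $\Im z>0$. For nonreal $z$, with $Q(z):=M(z_0)-M(z+z_0)$,
\begin{align}\label{1.10}
\begin{split}
\cM(z)&=(L_2-L_1)\big[I+(Q(z)-L_2)^{-1}(L_2-L_1)\big]\\
&=(L_2-L_1)(Q(z)-L_2)^{-1}(Q(z)-L_1).
\end{split}
\end{align}
\end{theorem}

(The statement in \cite{GM11} prints $z$ in the adjoint factor of \eqref{1.9}. The
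proof of Theorem 16.12 there produces $\ol z$, as above.)

We next compare our argument with the existing ones. Besides \eqref{1.2} and
\eqref{1.3}, the original proof uses $H^2$-regularity for the Neumann problem, a
second trace space $N^{3/2}(\dOm)$, the endpoint theory of boundary value problems
in Lipschitz domains, and Grubb's abstract theorem. The closest later work is that
of Behrndt and Micheler \cite{BM14}, continued in \cite{BGM}. It treats all bounded
Lipschitz domains by means of quasi boundary triples, with the abstract range
$\ga_N(\dom(-\Delta_{D,\Om}))$ in place of $N$. To return to the explicit space
$N$, and hence to Theorem \ref{t1.1}, one still needs \eqref{1.2} and \eqref{1.3}.
De Oliveira and Monteiro \cite{OM20} construct a boundary triple on $N$, also for
magnetic Laplacians, on the basis of the trace and regularity theory of
\cite{GM11}. The simplification offered here consists in short direct proofs of
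\eqref{1.2} and \eqref{1.3}, after which no further analysis is required. No result
of the papers just mentioned is used.

Several of the ideas are borrowed. The proof of \eqref{1.2} in Section \ref{s2}
adapts the regular decomposition of vector fields, which goes back to Birman and
Solomyak \cite{BS87} (see also \cite{PZ02}). In Section \ref{s3}, the use of smooth
approximating domains and of the curvature identity is due to Kadlec \cite{Ka64}
and Grisvard \cite{Gr85}. Controlling normal derivatives by the torsion function is
an idea of Payne \cite{Pa70}, and for smooth boundaries the resulting inequality
\eqref{3.6} is known in a sharper form from Raulot and Savo \cite{RS15}. The
arguments of Sections \ref{s4}--\ref{s6} are the standard ones for Grubb's
regularized trace and for boundary triples \cite{Gr68}, \cite{Ko75}, \cite{DM91},
\cite{BGW09}. They are written out in full.

It remains to fix notation. The inner product $(\cdot,\cdot)$ of $L^2$ is linear in
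the second factor, and $\|\cdot\|$ is the $L^2$-norm. The space $H^k_0$ is the
closure of $C_0^\infty$ in $H^k$, and $\dom(-\Delta_{max})$ carries the graph norm.
We write $\cB(X,Y)$ for the bounded operators from $X$ to $Y$, and $X^*$ for the
space of bounded conjugate linear functionals on $X$. For $g\in N$, $f\in N^*$, and
a closed subspace $X$ of $N^*$, we put $\langle g,f\rangle:=f(g)$ and
\[
g|_X:=\big(X\ni f\mapsto\ol{\langle g,f\rangle}\big)\in X^*.
\]
For $X=N^*$ this identifies $N$ with $X^*$. If $L:\dom(L)\subseteq X\to X^*$ is
densely defined, its adjoint is determined by $(L^*f')(f)=\ol{(Lf)(f')}$ for all
$f\in\dom(L)$. The operator $L$ is self-adjoint if $L=L^*$.

\section{The Dirichlet and Neumann Trace Operators on Lipschitz Domains}\label{s2}

Here we prove \eqref{1.2}, for which quasi-convexity is not needed.

\begin{hypothesis}\label{h2.1}
The set $\Om\subset\bbR^n$, $n\geq2$, is a bounded Lipschitz domain.
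\end{hypothesis}

We use the following standard facts \cite[Ch.~3]{Mc00}, \cite[Ch.~VI]{St70}. The
trace $\ga_D:H^1(\Om)\to H^{1/2}(\dOm)$ is bounded and onto, with kernel
$H^1_0(\Om)$, and the divergence theorem holds. For $k=1,2$, a function belongs to
$H^k_0(\Om)$ if and only if its extension by zero belongs to $H^k(\bbR^n)$. Every
function in $H^2(\bbR^n\backslash\ol\Om)$ has an extension in $H^2(\bbR^n)$.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. Then $N$ is a Hilbert space and \eqref{1.2} holds.
\end{lemma}

\begin{proof}
The map $g\mapsto g\nu$ identifies $N$ with the closed subspace of normal fields in
$H^{1/2}(\dOm)^n$, so $N$ is a Hilbert space. Let a tilde denote extension by zero,
and let $d\omega$ be the surface measure. For $V\in H^1(\Om)^n$, the divergence
theorem gives
\begin{equation}\label{2.1}
\partial_j\wti V_k-\partial_k\wti V_j
=(\partial_jV_k-\partial_kV_j)^{\sim}-(\nu_j\ga_DV_k-\nu_k\ga_DV_j)\,d\omega
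\quad\text{in }\bbR^n.
\end{equation}

Let $w\in H^2(\Om)\cap H^1_0(\Om)$ and $V=\nabla w$. Then $\wti V=\nabla\wti w$, so
the boundary term in \eqref{2.1} vanishes, and $\ga_D\nabla w=(\ga_Nw)\nu$. Thus
$\ga_N$ maps boundedly into $N$. Moreover, $\ga_Nw=0$ if and only if
$\nabla w\in H^1_0(\Om)^n$, that is, if and only if $\wti w\in H^2(\bbR^n)$. This
identifies the kernel.

Now let $g\in N$, and choose $V\in H^1(\Om)^n$ with $\ga_DV=g\nu$. The expressions
in \eqref{2.1} then belong to $L^2(\bbR^n)$. Put
\[
p:=-(1-\Delta)^{-1}\dv\wti V\in H^1(\bbR^n),\qquad W:=\wti V-\nabla p.
\]
Since
\[
(1-\Delta)W_k=\wti V_k-\sum_{j=1}^n\partial_j
\big(\partial_j\wti V_k-\partial_k\wti V_j\big)\in H^{-1}(\bbR^n),
\]
we have $W\in H^1(\bbR^n)^n$. Outside $\ol\Om$ one has $\nabla p=-W$, so $p$ agrees
there with some $q\in H^2(\bbR^n)$. Let $w:=p-q$. Both $w$ and
$\wti V-\nabla w=W+\nabla q$ are of class $H^1$ in $\bbR^n$ and vanish outside
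$\ol\Om$. Hence, on $\Om$, we have $w\in H^1_0(\Om)$ and
$V-\nabla w\in H^1_0(\Om)^n$. Therefore $w\in H^2(\Om)$ and $\ga_Nw=g$.
\end{proof}

\begin{corollary}\label{c2.3}
Assume Hypothesis \ref{h2.1}. Then \eqref{1.4} defines a bounded operator
$\hD:\dom(-\Delta_{max})\to N^*$. If $u\in\dom(-\Delta_{max})\cap H^1(\Om)$, then
$\hD u$ is given by integration against $\ga_Du$.
\end{corollary}

\begin{proof}
The right-hand side of \eqref{1.4} is bounded in $w$ and $u$. It vanishes for
$w\in C_0^\infty(\Om)$, hence for $w\in H^2_0(\Om)$. By Lemma \ref{l2.2} and the
open mapping theorem, it is a bounded functional of $\ga_Nw\in N$. The last
assertion is Green's formula.
\end{proof}

\section{The Dirichlet Laplacian on Quasi-Convex Domains}\label{s3}

The goal of this section is \eqref{1.3}. We equip $H^{1/2}(\bbR^{n-1})$ with the
norm given by
\begin{equation}\label{3.1}
\|h\|^2_{H^{1/2}}=\|h\|^2+\iint\frac{|h(y)-h(y')|^2}{|y-y'|^{n}}\,dy\,dy',
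\end{equation}
and write $\|a\|_M$ for the norm of multiplication by $a$ on this space. For a
Lipschitz function $\varphi:\bbR^{n-1}\to\bbR$, let
$G_\varphi:=\{(x',x_n)\,|\,x_n>\varphi(x')\}$.

\begin{definition}[{\cite[Definition 8.9]{GM11}}]\label{d3.1}
A bounded Lipschitz domain $\Om\subset\bbR^n$, $n\geq2$, is quasi-convex if for each
$x\in\dOm$ there is a Lipschitz domain $\Om_x\subseteq\Om$ such that
$\dOm\cap\partial\Om_x$ is a neighborhood of $x$ in $\dOm$ and one of the following
holds.
\begin{enumerate}
\item[$(a)$] $n\geq3$, and near each of its boundary points $\Om_x$ coincides, after
a rigid motion, with some $G_\varphi$ for which $\|\partial_j\varphi\|_M\leq\delta$,
$1\leq j\leq n-1$. Here $\delta>0$ is sufficiently small.
\item[$(b)$] $n=2$, and $\Om_x$ is of class $C^{1,r}$ for some $r\in(1/2,1)$.
\item[$(c)$] $\Om_x$ is almost-convex. That is, it is the union of open sets $G_\ell$
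of class $C^2$, with $\ol{G_\ell}\subset G_{\ell+1}$, which have $C^2$ defining
functions $\rho_\ell$ $($negative inside$)$ satisfying
$C_1^{-1}\leq|\nabla\rho_\ell|\leq C_1$ and
$\xi\cdot(\nabla^2\rho_\ell)\xi\geq-C_2|\xi|^2$ on $\partial G_\ell$ for all tangent
vectors $\xi$. The constants do not depend on $\ell$.
\end{enumerate}
\end{definition}

In \cite{GM11}, $\delta$ is small in terms of $n$ and the Lipschitz character. We may
take the number $\delta(n)$ of Lemma \ref{l3.3}. The multiplier condition is printed
for $\varphi$ in \cite[Definition 8.1]{GM11}. It is meant for $\nabla\varphi$, as
stated in the companion paper \cite[Sect.~1]{AGMT10}.

We need two classical facts about smooth boundaries. Let $u\in H^1_0(G)$ and
$\Delta u\in L^2(G)$.

First, $u\in H^2(G)$ if $G$ is bounded and of class $C^2$, or if $G=G_\varphi$ with
$\varphi\in C^2$ and $\nabla\varphi$, $\nabla^2\varphi$ bounded. (One flattens the
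boundary and takes difference quotients; see \cite[Theorem 8.12]{GT83} and its
proof.) In the bounded case, $u\in C^1(\ol G)$ if also $\Delta u\in L^\infty(G)$
\cite[Theorem 9.15]{GT83}.

Second, if $G$ is bounded and of class $C^2$, then \cite[Theorem 3.1.1.1]{Gr85}
\begin{equation}\label{3.2}
\|\nabla^2u\|^2=\|\Delta u\|^2-\int_{\partial G}\cH\,|\partial_\nu u|^2\,d\omega,
\end{equation}
where $\cH$ is the sum of the principal curvatures, positive on a sphere.

For an open set $G$, let $c(G)\in(0,\infty]$ be the best constant in the inequality
\[
\|u\|_{H^2(G)}\leq c(G)\,\|(1-\Delta)u\|_{L^2(G)},
\quad u\in H^1_0(G),\ \Delta u\in L^2(G).
\]
Here $\|u\|_{H^2}^2=\|u\|^2+\|\nabla u\|^2+\|\nabla^2u\|^2$, which is $\infty$ if
$u\notin H^2(G)$.

\begin{lemma}\label{l3.2}
Let $G_\ell\subseteq G$, $\ell\in\bbN$, be open sets such that each compact subset of
$G$ lies in $G_\ell$ for all large $\ell$. Then $c(G)\leq\sup_\ell c(G_\ell)$.
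\end{lemma}

\begin{proof}
Let $u\in H^1_0(G)$ and $f=(1-\Delta)u\in L^2(G)$. Let $u_\ell$ be the
$H^1$-orthogonal projection of $u$ onto $H^1_0(G_\ell)\subseteq H^1_0(G)$. Then
$(1-\Delta)u_\ell=f$ in $G_\ell$, so $\|u_\ell\|_{H^2(G_\ell)}\leq c(G_\ell)\|f\|$.
Also, $u_\ell\to u$ in $H^1(G)$, since each test function on $G$ lies in
$H^1_0(G_\ell)$ for large $\ell$. It remains to apply weak lower semicontinuity of
the $H^2$-norm on relatively compact open subsets of $G$.
\end{proof}

\begin{lemma}\label{l3.3}
For each $n\geq2$ there is $\delta(n)>0$ such that $c(G_\varphi)<\infty$ whenever
$\|\partial_j\varphi\|_M\leq\delta(n)$ for $1\leq j\leq n-1$.
\end{lemma}

\begin{proof}
Let $\|\partial_j\varphi\|_M\leq\delta\leq1/n$ for all $j$. Below, $C$ depends on $n$
only. One has $\|a\|_{L^\infty}\leq\|a\|_M$, as is seen by taking $k$th roots in
$\|a^kh\|\leq\|a\|_M^k\|h\|_{H^{1/2}}$ and letting $k\to\infty$. Thus
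$|\nabla\varphi|\leq1$.

Let $\eta_\ell$ be a standard mollifier supported in $\{|y|\leq1/\ell\}$, and put
$\varphi_\ell:=\varphi*\eta_\ell+1/\ell$. Then
$\varphi\leq\varphi_\ell\leq\varphi+2/\ell$. Since $\|\cdot\|_M$ is translation
invariant, $\|\partial_j\varphi_\ell\|_M\leq\delta$. By Lemma \ref{l3.2}, it
therefore suffices to prove $c(G_\varphi)\leq C$ when $\varphi$ is smooth and
$\nabla^2\varphi$ is bounded.

Let $G=G_\varphi$, $u\in H^1_0(G)$, and $f=(1-\Delta)u\in L^2(G)$, so that
$u\in H^2(G)$. Regard traces as functions of $x'$. As $|\nabla\varphi|\leq1$, the map
$\ga_D:H^1(G)\to H^{1/2}(\bbR^{n-1})$ and a right inverse of it have norms at most
$C$. Differentiating the boundary condition gives
\[
\ga_D\partial_ju=-(\partial_j\varphi)\,\ga_D\partial_nu,\quad j<n.
\]
Hence there is $w_j\in H^1(G)$ with $\|w_j\|_{H^1}\leq C\delta\|u\|_{H^2}$ and
$h_j:=\partial_ju-w_j\in H^1_0(G)$. Testing $(1-\Delta)\partial_ju=\partial_jf$ with
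$h_j$, we find
\[
\|h_j\|_{H^1}^2=-(\partial_jh_j,f)-(h_j,w_j)_{H^1}
\leq\|h_j\|_{H^1}\big(\|f\|+\|w_j\|_{H^1}\big).
\]
Thus $\|\partial_ju\|_{H^1}\leq\|f\|+C\delta\|u\|_{H^2}$ for $j<n$. Together with
$\|u\|_{H^1}\leq\|f\|$ and $\partial_n^2u=u-f-\sum_{j<n}\partial_j^2u$, this yields
\[
\|u\|_{H^2}\leq C\|f\|+C\delta\|u\|_{H^2}.
\]
The last term is absorbed if $C\delta\leq1/2$.
\end{proof}

The constant in the next lemma does not involve the Lipschitz character. We therefore
need no information on the Lipschitz character of the sets $G_\ell$ in
Definition \ref{d3.1}\,$(c)$.

\begin{lemma}\label{l3.4}
Let $G$ be an open set of class $C^2$ and of diameter at most $D$. Suppose that
$\cH\geq-K$ on $\partial G$, where $K>0$. Then $c(G)\leq e^{KD/2}$.
\end{lemma}

\begin{proof}
Let $d:=\dist(\cdot,\partial G)$, and let $T\in H^1_0(G)$ be the torsion function,
that is, $-\Delta T=1$. We first show that
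\begin{equation}\label{3.3}
T\leq\kappa d,\qquad\kappa:=(e^{KD}-1)/K.
\end{equation}
Define $b$ on $[0,D]$ by $b(0)=0$ and $b'(t)=(e^{K(D-t)}-1)/K$. Then
$0\leq b'\leq\kappa$ and $b''+Kb'=-1$. If \eqref{3.3} fails, then for some
$\theta\in(0,1)$ the function $\theta T-b(d)$ attains a positive maximum, at some
$x_0\in G$. Choose coordinates in which $0$ is a boundary point nearest to $x_0$ and
$x_0=(0,d(x_0))$. Near $0$, the set $G$ coincides with some $G_\varphi$, where
$\varphi(0)=0$, $\nabla\varphi(0)=0$, and $\Delta\varphi(0)=\cH(0)\geq-K$. Near $x_0$
we have $d(x)\leq x_n-\varphi(x')$, with equality at $x_0$. Hence the $C^2$ function
$\theta T-b(x_n-\varphi(x'))$ has a local maximum at $x_0$. Its Laplacian there is
\[
-\theta-b''+b'\Delta\varphi(0)\geq-\theta-b''-Kb'=1-\theta>0,
\]
which is impossible. This proves \eqref{3.3}.

Next, let $f\in C_0^\infty(G)$ be real-valued, and let $u,v\in H^1_0(G)$ solve
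\begin{equation}\label{3.4}
-\Delta u=f,\qquad-\Delta v=f^2.
\end{equation}
For every $t>0$ we have $2|f|\leq t+f^2/t$, so $2|u|\leq tT+v/t$ by the maximum
principle. Minimizing over $t$ gives
\begin{equation}\label{3.5}
u^2\leq Tv\leq\kappa\,d\,v.
\end{equation}
Divide by $d^2$ and approach the boundary along the normal. As $u,v\in C^1(\ol G)$,
this gives $(\partial_\nu u)^2\leq-\kappa\,\partial_\nu v$. By the divergence theorem,
\begin{equation}\label{3.6}
\int_{\partial G}(\partial_\nu u)^2\,d\omega\leq-\kappa\int_G\Delta v\,dx
=\kappa\|\Delta u\|^2.
\end{equation}
Now \eqref{3.2} yields
$\|\nabla^2u\|^2\leq(1+K\kappa)\|\Delta u\|^2=e^{KD}\|\Delta u\|^2$. By density, and
by taking real and imaginary parts, this holds for all $u\in H^1_0(G)$ with
$\Delta u\in L^2(G)$. Since
$\|(1-\Delta)u\|^2=\|u\|^2+2\|\nabla u\|^2+\|\Delta u\|^2$, the lemma follows.
\end{proof}

\begin{theorem}\label{t3.5}
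If $\Om$ is quasi-convex, then \eqref{1.3} holds.
\end{theorem}

\begin{proof}
It suffices to find, for each $x\in\ol\Om$, an open neighborhood $U$ of $x$ and an
open set $G$ with $G\cap U=\Om\cap U$ and $c(G)<\infty$. Indeed, if
$u\in\dom(-\Delta_{D,\Om})$ and $\psi\in C_0^\infty(U)$, then $\psi u\in H^1_0(G)$
and $\Delta(\psi u)\in L^2(G)$. So $\psi u\in H^2$, and a partition of unity gives
$u\in H^2(\Om)$. For $x\in\Om$, a small ball will do.

Let $x\in\dOm$. We first check that $\Om$ and $\Om_x$ coincide near $x$. Take a
coordinate cylinder $U$ for $\Om_x$ at $x$, so small that
$U\cap\dOm\subseteq\partial\Om_x$. The set $U\backslash\ol{\Om_x}$ is connected and
misses $\dOm$. It contains $U\backslash\ol\Om\neq\emptyset$, so it misses $\Om$. Thus
the open set $\Om\cap U$ lies in $\ol{\Om_x}$, and $\Om\cap U=\Om_x\cap U$.

In case $(a)$, we now apply Lemma \ref{l3.3}. In case $(c)$, we have
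$\cH\geq-(n-1)C_1C_2$ on every $\partial G_\ell$, so $c(\Om_x)<\infty$ by Lemmas
\ref{l3.4} and \ref{l3.2}.

In case $(b)$, choose coordinates in which $x=0$ and $\Om_x$ lies, near $0$, above the
graph of a $C^{1,r}$ function $\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=0$. Let
$\chi\in C_0^\infty(\bbR)$ equal $1$ near $0$, and put
$\varphi_\eps:=\chi(\cdot/\eps)\varphi$. Since $|\varphi(y)|\leq C|y|^{1+r}$ and
$|\varphi'(y)|\leq C|y|^r$, the function $a:=\varphi_\eps'$ satisfies
\[
|a|\leq C\eps^r,\qquad|a(y)-a(y')|\leq C\min(\eps,|y-y'|)^r,
\]
with $C$ independent of small $\eps$. By \eqref{3.1},
\[
\|a\|_M^2\leq2\|a\|_{L^\infty}^2
+2\sup_y\int_\bbR\frac{|a(y)-a(y')|^2}{|y-y'|^2}\,dy'\leq C\eps^{2r-1}.
\]
For small $\eps$, Lemma \ref{l3.3} therefore applies to $G=G_{\varphi_\eps}$.
\end{proof}

\section{The Regularized Neumann Trace Operator on Quasi-Convex Domains}\label{s4}

We now turn \eqref{1.2} and \eqref{1.3} into a Green formula on the maximal domain.
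From here on, $\Om$ is quasi-convex. Fix $z\in\bbR\backslash\sigma(-\Delta_{D,\Om})$
and abbreviate
\[
A:=-\Delta_{max}-z,\qquad B:=-\Delta_{D,\Om}-z,\qquad\tau:=\tau^N_z=\ga_NB^{-1}A.
\]
By Theorem \ref{t3.5} and the closed graph theorem, $B^{-1}$ maps $L^2(\Om)$ boundedly
onto $H^2(\Om)\cap H^1_0(\Om)$. Hence $\tau\in\cB(\dom(A),N)$, and \eqref{1.4} reads
\begin{equation}\label{4.1}
\langle\ga_Nw,\hD v\rangle=(w,Av)-(Bw,v),\quad w\in\dom(B),\ v\in\dom(A).
\end{equation}

\begin{lemma}\label{l4.1}
One has $\ker(\hD)=\dom(B)$. The map $\Gamma:=(\hD,\tau):\dom(A)\to N^*\times N$ is
onto, its kernel is $H^2_0(\Om)$, and
\begin{equation}\label{4.2}
(Au,v)-(u,Av)=-\langle\tau u,\hD v\rangle+\ol{\langle\tau v,\hD u\rangle},
\quad u,v\in\dom(A).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{4.1} and \eqref{1.2}, $\hD v=0$ if and only if $v\in\dom(B^*)=\dom(B)$. On
$\dom(B)$ we have $\Gamma w=(0,\ga_Nw)$. So \eqref{1.2} shows that
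$\ker(\Gamma)=H^2_0(\Om)$ and that the range of $\Gamma$ contains $\{0\}\times N$.

Given $f\in N^*$, the Riesz representation theorem provides $v\in L^2(\Om)$ with
$(h,v)=-\langle\ga_NB^{-1}h,f\rangle$ for all $h\in L^2(\Om)$. Equivalently,
$(Bw,v)=-\langle\ga_Nw,f\rangle$ for all $w\in\dom(B)$. Taking $w\in C_0^\infty(\Om)$
shows that $Av=0$, and then \eqref{4.1} gives $\Gamma v=(f,0)$. Thus $\Gamma$ is onto.

Finally, \eqref{4.1} with $w=B^{-1}Au$ gives
$\langle\tau u,\hD v\rangle=(B^{-1}Au,Av)-(Au,v)$. Interchange $u$ and $v$, conjugate,
and subtract. Since $B^{-1}$ is self-adjoint, the result is \eqref{4.2}.
\end{proof}

\begin{remark}\label{r4.2}
We check that \eqref{1.5} is the operator used in \cite{GM11}. Let
$\lambda\in\bbC\backslash\sigma(-\Delta_{D,\Om})$ and $f\in N^*$. By Lemma \ref{l4.1},
there is exactly one $v\in\dom(A)$ with $(-\Delta-\lambda)v=0$ and $\hD v=f$, namely
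\[
v=u-(-\Delta_{D,\Om}-\lambda)^{-1}(-\Delta-\lambda)u
\quad\text{for any $u$ with }\hD u=f.
\]
The Dirichlet-to-Neumann map is defined by $M(\lambda)f:=-\hN v$. Here $\hN u$ is the
functional $\ga_Dw\mapsto(w,\Delta u)-(\Delta w,u)$, where $w\in H^2(\Om)$ and
$\ga_Nw=0$. For $u\in H^2(\Om)$, Green's formula shows that this is integration
against $\ga_Nu$. So $\hN$ is a linear extension of $\ga_N$, and nothing else about
it matters. Indeed, for any such extension, taking $\lambda=z$ gives
\[
\hN u+M(z)\hD u=\hN(u-v)=\ga_NB^{-1}Au=\tau u,
\]
in agreement with \cite[Theorem 12.1\,$(ii)$]{GM11}. In particular,
\begin{equation}\label{4.3}
\tau v=[M(z)-M(\lambda)]\hD v,\quad v\in\ker(-\Delta_{max}-\lambda).
\end{equation}
\end{remark}

\section{Self-Adjoint Extensions with the Dirichlet Laplacian as Reference
Operator}\label{s5}

With Lemma \ref{l4.1} available, what remains is elementary duality.

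\begin{proof}[Proof of Theorem \ref{t1.1}]
For a linear subspace $\Theta$ of $N^*\times N$, let $A_\Theta$ be the restriction of
$A$ to $\Gamma^{-1}(\Theta)$. By Lemma \ref{l4.1}, the map $\Theta\mapsto A_\Theta$ is
a bijection onto the set of operators between $-\Delta_{min}-z$ and $A$, and
$\Theta=\Gamma(\dom(A_\Theta))$. Since $C_0^\infty(\Om)\subseteq\dom(A_\Theta)$, we
have $(A_\Theta)^*\subseteq A$. So \eqref{4.2} gives $(A_\Theta)^*=A_{\Theta^*}$,
where
\begin{equation}\label{5.1}
\Theta^*:=\big\{(f',g')\,\big|\,\langle g,f'\rangle=\ol{\langle g',f\rangle}
\text{ for all }(f,g)\in\Theta\big\}.
\end{equation}
Thus $A_\Theta$ is self-adjoint if and only if $\Theta=\Theta^*$.

For a closed subspace $X$ of $N^*$ and a linear operator
$L:\dom(L)\subseteq X\to X^*$, put
\[
\Theta_{X,L}:=\{(f,g)\,|\,f\in\dom(L),\ g|_X=Lf\}.
\]
The corresponding restriction of $A$ has the domain \eqref{1.6}. As $N$ is a Hilbert
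space, the map $g\mapsto g|_X$ takes $N$ onto $X^*$. Hence $\dom(L)$ is the projection
of $\Theta_{X,L}$ onto the first factor, and $L$ is determined by $X$ and
$\Theta_{X,L}$. This proves \eqref{1.8} and the uniqueness assertion.

If $L$ is densely defined, then
\begin{equation}\label{5.2}
(\Theta_{X,L})^*=\Theta_{X,L^*}.
\end{equation}
To see this, first use the pairs $(0,g)$ with $g|_X=0$ in \eqref{5.1}. Since $X$ is
closed, they force $f'\in X$. For $f'\in X$, the condition in \eqref{5.1} says that
$\ol{(Lf)(f')}=(g'|_X)(f)$ for all $f\in\dom(L)$. This means that $f'\in\dom(L^*)$ and
$L^*f'=g'|_X$. So \eqref{5.2} holds, and $L=L^*$ implies that $-\Delta^D_{X,L,z}$ is
self-adjoint.

Conversely, let $\wti S=A_\Theta$ with $\Theta=\Theta^*$, and let $X$ be the closure
of the projection of $\Theta$ onto the first factor. By \eqref{5.1}, $(0,g)\in\Theta$
if and only if $g|_X=0$. Therefore $Lf:=g|_X$, for $(f,g)\in\Theta$, defines a densely
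defined operator from $X$ to $X^*$, and $\Theta=\Theta_{X,L}$. Now \eqref{5.2} gives
$L=L^*$.

Finally, $\ker(A)$ contains $e^{i\xi\cdot x}$ whenever $\xi\in\bbC^n$ and
$\xi\cdot\xi=z$. Hence $\dom(A)\neq\dom(B)=\ker(\hD)$, and $N\neq\{0\}$. Thus neither
$\{0\}$ nor $N^*\times N$ satisfies $\Theta=\Theta^*$, and both inclusions in
\eqref{1.7} are strict.
\end{proof}

\section{Krein-Type Resolvent Formulas}\label{s6}

In this last section, $A$, $B$, and $\tau$ refer to the real point $z_0$, and $z$ is
the spectral parameter.

\begin{proof}[Proof of Theorem \ref{t1.2}]
Put $\Lambda_j:=\tau-L_j\hD$, so that $\dom(S_j)=\ker(\Lambda_j)$. Since $L_j$ is
self-adjoint, \eqref{4.2} remains true with $\Lambda_j$ in place of $\tau$. Let $E$ be
a bounded right inverse of the map \eqref{1.2}. For $z\notin\sigma(S_j)$, set
\[
P_j(z):=E-R_j(z)(A-z)E\in\cB(N,\dom(A)).
\]
This operator is analytic in $z$, and $u=P_j(z)g$ is the unique solution of
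\begin{equation}\label{6.1}
(A-z)u=0,\qquad\Lambda_ju=g.
\end{equation}
Green's formula for $u=P_1(z)g$ and $v=R_1(\ol z)h$ gives
$(P_1(z)g,h)=\langle g,\hD R_1(\ol z)h\rangle$. In other words,
$P_1(z)=[\hD R_1(\ol z)]^*$.

Write $L_{21}:=L_2-L_1$ and $F(z):=\hD P_2(z)$. The function $u=R_2(z)h-R_1(z)h$
satisfies $(A-z)u=0$, $\Lambda_1u=L_{21}\hD R_2(z)h$, and
$\Lambda_2u=L_{21}\hD R_1(z)h$. By uniqueness in \eqref{6.1},
\[
R_2(z)-R_1(z)=P_1(z)L_{21}\hD R_2(z)=P_2(z)L_{21}\hD R_1(z).
\]
The last expression gives $\hD R_2(z)=[I+F(z)L_{21}]\hD R_1(z)$. Substituting this in
the middle expression, we obtain \eqref{1.9} with
\[
\cM(z):=L_{21}+L_{21}F(z)L_{21}.
\]

Green's formula for $u=P_2(z)g$ and $v=P_2(\zeta)g'$ gives
\[
\langle g,F(\zeta)g'\rangle-\ol{\langle g',F(z)g\rangle}=(\zeta-\ol z)(u,v).
\]
The choice $\zeta=\ol z$ shows that $F(z)^*=F(\ol z)$. The choice $\zeta=z$, $g'=g$
shows that $\Im\langle g,F(z)g\rangle=\Im(z)\|u\|^2$. The asserted properties of $\cM$
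follow.

Now let $z$ be nonreal. Then $\hD$ and $\Lambda_2$ map $\ker(A-z)$ bijectively onto
$N^*$ and $N$, respectively. On that kernel, $\Lambda_2=(Q(z)-L_2)\hD$ by
\eqref{4.3}. Hence $F(z)=(Q(z)-L_2)^{-1}$, which gives \eqref{1.10}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMT10} M.~S.~Ashbaugh, F.~Gesztesy, M.~Mitrea, and G.~Teschl,
{\it Spectral theory for perturbed Krein Laplacians in nonsmooth domains},
Adv. Math. {\bf 223}, 1372--1467 (2010).

\bibitem{BGM} J.~Behrndt, F.~Gesztesy, and M.~Mitrea, {\it Sharp boundary trace theory
and Schr\"odinger operators on bounded Lipschitz domains}, Mem. Amer. Math. Soc.;
arXiv:2209.09230.

\bibitem{BM14} J.~Behrndt and T.~Micheler, {\it Elliptic differential operators on
Lipschitz domains and abstract boundary value problems}, J. Funct. Anal. {\bf 267},
3657--3709 (2014).

\bibitem{Bi56} M.~Sh.~Birman, {\it On the theory of self-adjoint extensions of positive
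definite operators}, Mat. Sbornik {\bf 38}, 431--450 (1956).

\bibitem{BS87} M.~Sh.~Birman and M.~Z.~Solomyak, {\it $L_2$-theory of the Maxwell
operator in arbitrary domains}, Russian Math. Surveys {\bf 42}:6, 75--96 (1987).

\bibitem{BGW09} B.~M.~Brown, G.~Grubb, and I.~G.~Wood, {\it $M$-functions for closed
extensions of adjoint pairs of operators with applications to elliptic boundary
problems}, Math. Nachr. {\bf 282}, 314--347 (2009).

\bibitem{BG01} A.~Buffa and G.~Geymonat, {\it On traces of functions in
$W^{2,p}(\Omega)$ for Lipschitz domains in $\bbR^3$}, C. R. Acad. Sci. Paris S\'er. I
{\bf 332}, 699--704 (2001).

\bibitem{OM20} C.~R.~de Oliveira and W.~Monteiro, {\it All self-adjoint extensions of
the magnetic Laplacian in nonsmooth domains and gauge transformations},
arXiv:2009.11334.

\bibitem{DM91} V.~A.~Derkach and M.~M.~Malamud, {\it Generalized resolvents and the
boundary value problems for Hermitian operators with gaps}, J. Funct. Anal. {\bf 95},
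1--95 (1991).

\bibitem{GM11} F.~Gesztesy and M.~Mitrea, {\it A description of all self-adjoint
extensions of the Laplacian and Krein-type resolvent formulas on non-smooth domains},
J. Analyse Math. {\bf 113}, 53--172 (2011); arXiv:0907.1750.

\bibitem{GMZ07} F.~Gesztesy, M.~Mitrea, and M.~Zinchenko, {\it Variations on a theme of
Jost and Pais}, J. Funct. Anal. {\bf 253}, 399--448 (2007).

\bibitem{GK00} G.~Geymonat and F.~Krasucki, {\it On the existence of the Airy function
in Lipschitz domains. Application to the traces of $H^2$}, C. R. Acad. Sci. Paris
S\'er. I {\bf 330}, 355--360 (2000).

\bibitem{GT83} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Gr85} P.~Grisvard, {\it Elliptic Problems in Nonsmooth Domains}, Pitman,
Boston, 1985.

\bibitem{Gr68} G.~Grubb, {\it A characterization of the non-local boundary value
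problems associated with an elliptic operator}, Ann. Scuola Norm. Sup. Pisa (3)
{\bf 22}, 425--513 (1968).

\bibitem{Ka64} J.~Kadlec, {\it The regularity of the solution of the Poisson problem in
a domain whose boundary is similar to that of a convex domain}, Czechoslovak Math. J.
{\bf 14}, 386--393 (1964).

\bibitem{Ko75} A.~N.~Kochubei, {\it Extensions of symmetric operators and symmetric
binary relations}, Math. Notes {\bf 17}, 25--28 (1975).

\bibitem{MMS10} V.~Maz'ya, M.~Mitrea, and T.~Shaposhnikova, {\it The Dirichlet problem
in Lipschitz domains for higher order elliptic systems with rough coefficients},
J. Analyse Math. {\bf 110}, 167--239 (2010).

\bibitem{MS85} V.~Maz'ya and T.~Shaposhnikova, {\it Theory of Multipliers in Spaces of
Differentiable Functions}, Pitman, Boston, 1985.

\bibitem{MS05} V.~Maz'ya and T.~Shaposhnikova, {\it Higher regularity in the layer
potential theory for Lipschitz domains}, Indiana Univ. Math. J. {\bf 54}, 99--142
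(2005).

\bibitem{Mc00} W.~McLean, {\it Strongly Elliptic Systems and Boundary Integral
Equations}, Cambridge Univ. Press, Cambridge, 2000.

\bibitem{MTV05} M.~Mitrea, M.~Taylor, and A.~Vasy, {\it Lipschitz domains, domains with
corners, and the Hodge Laplacian}, Comm. Partial Differential Equations {\bf 30},
1445--1462 (2005).

\bibitem{PZ02} J.~E.~Pasciak and J.~Zhao, {\it Overlapping Schwarz methods in
$H(\mathrm{curl})$ on polyhedral domains}, J. Numer. Math. {\bf 10}, 221--234 (2002).

\bibitem{Pa70} L.~E.~Payne, {\it Some isoperimetric inequalities for harmonic
functions}, SIAM J. Math. Anal. {\bf 1}, 354--359 (1970).

\bibitem{RS15} S.~Raulot and A.~Savo, {\it Sharp bounds for the first eigenvalue of a
fourth-order Steklov problem}, J. Geom. Anal. {\bf 25}, 1602--1619 (2015).

\bibitem{St70} E.~M.~Stein, {\it Singular Integrals and Differentiability Properties of
Functions}, Princeton Univ. Press, Princeton, 1970.

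\bibitem{Vi63} M.~I.~Vi\v sik, {\it On general boundary problems for elliptic
differential equations}, Amer. Math. Soc. Transl. (2) {\bf 24}, 107--172 (1963).

\end{thebibliography}

\end{document}
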